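# A computer-free proof that the (2B,3A,5A) Majorana representation of A₆ is unique

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=A_6$ and let $T$ be its set of 45 involutions. Gorshkov, McInroy, Mudziiri Shumba and Shpectorov [GMMS] found by computer a 121-dimensional Majorana algebra for $G$ of shape $(2B,3A,5A)$, and asked whether it is unique. The expansion algorithm of [MS] had not completed this case.

Franchi and Mainardis [FM, Theorem 2] proved uniqueness under an extra axiom (M8D) on "dormant 4-axes". Theirs is the only proof I know. It uses machine-built algebras for $S_4$ and $A_5$ of dimensions 25 and 46, the inner products of dormant axes, and several machine computations of relations and ranks.

We prove their theorem by hand and without (M8D). As in [FM], we keep the standard axiom that a 3-axis depends only on its group of order 3.

**Theorem.** *Up to isomorphism, $A_6$ has exactly one Majorana representation of shape $(2B,3A,5A)$. It is 2-closed, has dimension 121, and is based on an embedding of $2\times A_6$ in the Monster. It satisfies (M8D).*

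Let $W$ be the span of the axes and their pairwise products. The new idea is to prove that $W$ is a subalgebra without computing any new product. Modulo $W$, products of three axes satisfy short linear relations, and these force them to vanish (§4). A sign argument then handles all other products (§5). The dimension comes from Gram matrices of size at most four (§3).

The uniqueness proof uses no algebras other than the Norton–Sakuma algebras, and no result of [FM]. The independent Theorem 1 of [FM], on the possible degrees $n$, has a short proof there and is not revisited.

Some tools are known. Seress's lemma is from [IPSS], and the first step of §5 is a form of the resurrection principle of that paper. Relation (2) is due to Pasechnik [I]. Eigenmatrices are used for Gram ranks in [FIM], and the idea behind (R3) is used in [FM]. After rescaling, our inner products agree with the tables of [FM].

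## 2. Preliminaries

### The group

Put $\Gamma=\operatorname{Aut}G$ and write $ij|kl$ for $(ij)(kl)$. To multiply $r,s\in T$, draw their transpositions as edges.

- A path $p_1p_2p_3p_4p_5$ gives $rs=(p_1p_3p_5p_4p_2)^{\pm1}$.
- A path $p_1p_2p_3p_4$ with a disjoint edge gives $(rs)^2=p_1p_4|p_2p_3$.

The set $T$ is the edge set of Tutte's 8-cage: $12|34$ joins the *duad* $56$ to the *syntheme* $\{12,34,56\}$. The adjacency operator $N$ of this connected graph has eigenvalues $\pm3,\pm2,0$. The *dualities*, that is, the elements of $\Gamma\setminus S_6$, exchange duads and synthemes.

The line graph is distance-transitive under $\Gamma$ (see [BCN]). Distances $\partial(r,s)=0,1,2,3,4$ correspond to $|rs|=1,2,4,3,5$. The module $\mathbb R^T$ has five pairwise non-isomorphic, absolutely irreducible summands, on which the distance matrices act as follows.

| | dim | $\partial=1$ | 2 | 3 | 4 |
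|---|---|---|---|---|---|
| $E_4$ | 1 | 4 | 8 | 16 | 16 |
| $E_3$ | 9 | 3 | 2 | −2 | −4 |
| $E_1$ | 10 | 1 | −4 | −2 | 4 |
| $E_{-1}$ | 9 | −1 | −2 | 6 | −4 |
| $E_{-2}$ | 16 | −2 | 2 | −2 | 1 |

For a Sylow 3- or 5-subgroup $P$, let $I(P)$ be the set of involutions inverting $P$. The ten Sylow 3-subgroups correspond to the partitions of type $3+3$, and any two have a common inverting involution.

For $P=123|456$, the set $I(P)$ is an affine plane whose lines are the triples of involutions in subgroups $S_3$. The group $N_\Gamma(P)$ is transitive on $T\setminus I(P)$. The orders of the products of $12|34$ with $I(P)$ are
$$\begin{array}{c|ccc}&56&45&46\\\hline 12&2&3&3\\13&4&5&5\\23&4&5&5\end{array}\tag{1}$$
The three orders on a line form the *pattern* of the involution on that line.

Draw an element $f$ of order 5 as a pentagon, and let $z$ be its fixed point. Define $\varepsilon(t,f)$ and $\eta(t,f)$ for $t\in T$ as follows.

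- If $t$ fixes $z$, then $\eta=0$. Also $\varepsilon=1,-1,0$ according as $t$ consists of two sides, two diagonals, or one of each.
- If $t=zi|jk$, put $e=1$ if $jk$ is a side and $e=-1$ otherwise. Then $(\varepsilon,\eta)=(-e,0)$ if the reflection through $i$ swaps $j$ and $k$. Otherwise $(\varepsilon,\eta)=(0,e)$.

Both functions change sign under $f\mapsto f^2$. They are $\Gamma$-invariant, since $\varepsilon=1$ means $|tf|=3$ and $\eta=-1$ means $|tf|=4$. Their values determine the $\Gamma$-orbit of $(t,f)$, and both vanish exactly when $t$ inverts $f$. The products of $t$ with $I(\langle f\rangle)$ have orders $2,3,3,5,5$ if $\varepsilon\ne0$, and $3,3,4,4,5$ if $\eta\neq0$.

### The algebra

Call a commutative real algebra $V$ with a positive definite associating form *admissible* if it is generated by idempotents $a_t$ $(t\in T)$ such that:

1. each $\operatorname{ad}a_t$ is diagonalisable and obeys the Monster fusion law, and its Miyamoto involution sends $a_s$ to $a_{s^t}$;
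2. for $|rs|=2,3,4,5$, the pair $a_r,a_s$ generates the Norton–Sakuma algebra $2B,3A,4A,5A$ respectively, with its usual form;
3. the 3-axis of such a pair depends only on $\langle rs\rangle$.

Every representation in the theorem is admissible, since $4B$ contains $2A$. We do not require the $a_t$ to be primitive in $V$.

Relabelling the axes by an element of $\Gamma$ preserves admissibility. Given finitely many admissible algebras, take the direct sum of all their relabellings, with the averaged form. The diagonal axes generate an admissible algebra. This *symmetric cover* maps onto each given algebra, and $\Gamma$ acts on it by isometric automorphisms with $a_t^\gamma=a_{t^\gamma}$. **In §§3–5 we assume that $\Gamma$ acts on $V$ in this way.**

Let $\langle\ ,\ \rangle$ be 256 times the usual form. Then
$$\ell(r,s):=\langle a_r,a_s\rangle=256,\,0,\,13,\,8,\,6\quad\text{for } |rs|=1,2,3,4,5.$$
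Put $\sigma_{rs}=64a_ra_s-2a_r-2a_s$, and let $\Sigma_{rs}$ be the sum of the $|rs|$ axes belonging to the reflections of $\langle r,s\rangle$. The Norton–Sakuma tables [IPSS] give
$$\sigma_{rs}=2\Sigma_{rs}-3u_{rs},\qquad \sigma_{rs}=y_{(rs)^2},\qquad \sigma_{rs}=-\tfrac12\Sigma_{rs}+w_{rs}$$
for $|rs|=3,4,5$ respectively. In the usual notation, $u=\frac{45}{32}u_\rho$, $y=\Sigma-3v_\rho$ and $w=64w_\rho$.

The vectors $y_t$ and $w_f$ are well defined, because an element of order 4 or 5 lies in a unique dihedral subgroup of twice its order. We have $w_f=w_{f^{-1}}=-w_{f^2}$. Inside a Norton–Sakuma algebra,
$$\langle a,u\rangle=90,\quad\langle u,u\rangle=810,\quad\langle a,w\rangle=0,\quad\langle w,w\rangle=1750.$$

Let $A$ be the span of the $a_t$, let $U$ be the span of $A$ and the $u_h$, and let $W$ be the span of $U$, the $y_t$ and the $w_f$.

We use *Seress's lemma*: if $a_te\in\mathbb Ra_t$, then $\operatorname{ad}e$ commutes with $\operatorname{ad}a_t$. It holds because multiplication by a 0-eigenvector preserves every eigenspace.

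## 3. The linear structure of W

### Inner products

Write $l=\ell(t,r)$, $l'=\ell(t,s)$ and $L=\ell(r,s)+\ell(r,s^t)$. We use four rules.

**(R1)** The quantity $\langle a_t,\sigma_{rs}\rangle-2\ell(r,s)$ is symmetric in $t,r,s$. If $|tr|=2$, then $\langle a_t,\sigma_{rs}\rangle=-2l'$. Also $\langle a_t,\sigma_{tr}\rangle=62l-512$.

**(R2)** $\langle\sigma_{tr},\sigma_{ts}\rangle=12\langle a_r,\sigma_{ts}\rangle+14L+12ll'-100l-124l'+1024$.

**(R3)** If $|tt'|=2$, then $\langle\sigma_{tr},\sigma_{t's}\rangle+4\ell(t,r)+4\ell(t',s)$ is symmetric in $t,t'$.

**(R4)** If $|ts|=3$ and $m=\langle a_r,u_{ts}\rangle$, then $\langle u_{ts},\sigma_{tr}\rangle=8m-10L+20l-180$.

Rule (R1) is associativity of the form.

For (R2), the operator $X=64\operatorname{ad}a_t-2$ vanishes on the $\frac1{32}$-eigenspace, and satisfies $X^2=12X+28$ on the $0$- and $\frac14$-eigenspaces. The 1-components $\frac l{256}a_t$ and $\frac{l'}{256}a_t$ of $a_r$ and $a_s$ give the last four terms.

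For (R3), Seress's lemma gives $\langle a_ta_r,a_{t'}a_s\rangle=\langle a_{t'}a_r,a_ta_s\rangle$; expand this and use (R1). For (R4), substitute $3u=2\Sigma-\sigma$ and use (R1) and (R2).

**Lemma 1.** *For some real number $\zeta$, the following hold.*

| $\partial(r,s)$ | 0 | 1 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| $\langle a_r,y_s\rangle$ | 0 | −16 | −26 | −48 | 8 |
| $\langle y_r,y_s\rangle$ | 3392 | 52 | −408 | 218 | $232+\zeta$ |

1. *$\langle a_t,w_f\rangle=7\varepsilon+28\eta$ and $\langle y_t,w_f\rangle=322\varepsilon-98\eta$.*
2. *Let $t=12|34$. For $h=(123),\ (456),\ (123)(456)^{\pm1}$ respectively, $\langle a_t,u_h\rangle=16,26,12$ and $\langle y_t,u_h\rangle=28,68,-114$.*
3. *$\langle w_{12345},u_{123}\rangle=-49$ and $\langle w_{12345},u_{456}\rangle=91$.*
4. *For $\langle h\rangle\ne\langle k\rangle$, we have $\langle u_h,u_k\rangle=0$ if $h,k$ commute. Otherwise the value is $42$ or $52$ for 3-cycles sharing two points or one, and $64$ for different cycle types.*
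5. *Let $f,f'$ be $G$-conjugate with $\langle f\rangle\neq\langle f'\rangle$. Then $\langle w_f,w_{f'}\rangle$ is $-42$ if they lie in a common $A_5$, is $119$ if no involution inverts both, and is $266$ otherwise.*

*Proof.* **Inner products with an axis.** By (1), every line has a parallel whose pattern contains 2. There (R1) applies. Parallel lines have the same $u$, so we obtain:

| pattern of $r$ | 233 | 455 | 244 | 355 | 255 | 345 |
|---|---|---|---|---|---|---|
| $\langle a_r,u\rangle$ | 26 | 26 | 16 | 16 | 12 | 12 |
| $\langle a_r,\sigma\rangle$ | −26 | −38 | −16 | 2 | −12 | 18 |

Rule (R1) directly gives $\langle a,y\rangle$ for $\partial\le2$. For $\varepsilon=1$ it gives $\langle a,w\rangle=\frac12(-12+26)=7$. In the three remaining cases $|tr|=3$, so $\langle a_t,\sigma_{rs}\rangle=\langle a_s,\sigma_{tr}\rangle-26+2\ell(r,s)$:
$$\begin{array}{ccc|l}t&r&s&\langle a_t,\sigma_{rs}\rangle\\\hline
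12|35&12|56&13|24&-38-26+16=-48\\
13|45&12|56&13|24&18-26+16=8\\
16|23&15|24&14|23&18-26+12=4\end{array}$$
The last row has $\eta=1$ and gives $\langle a,w\rangle=4+48/2=28$.

The values found so far hold in *every* admissible algebra, since the computations apply to all its relabellings.

**Inner products with $u$.** For $|tr|=3$, (R4) gives $3\langle u_{ts},u_{tr}\rangle=100-4m+10L$. The four cases of item 4 have $(m,L)=(90,26),(26,13),(16,12),(12,14)$.

For the other cases, list $|tr|$ first in the pattern of $r$ on $\{t,s,s^t\}$. Then (R4) gives:

| pattern | 424 | 455 | 435 | 535 | 525 | 545 | 534 |
|---|---|---|---|---|---|---|---|
| $\langle u_{ts},\sigma_{tr}\rangle$ | 28 | 68 | −114 | −122 | −24 | 8 | −174 |

Taking $t=12|56$ and $r=13|24$ gives item 2. For item 3 take $t=13|45$, so that $2w_{12345}=\sigma_{t,12|35}-\sigma_{t,15|24}$. The two values are $\frac12(-122+24)$ and $\frac12(8+174)$.

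**Uses of (R2).** Let $t=12|34$ and $r=13|56$, so $\sigma_{tr}=y_{13|24}$. Taking $s=13|56,\ 14|56,\ 15|26$ gives $\langle y,y\rangle$ for $\partial=0,1,2$:
$$12(-16)+14\cdot256,\qquad 12(-26)+14\cdot26,\qquad 12(-48)+14\cdot12.$$
For $f=(13425)$ we have $2w_f=\sigma_{t,14|25}-\sigma_{t,24|35}$ and $\varepsilon(13|24,f)=1$. Hence
$$\begin{aligned}2\langle w_f,y_{13|24}\rangle&=12(8+48)+14(19-21)=2\cdot322,\\
4\langle w_f,w_f^{(34)}\rangle&=24(7+7)+14(13-19-19+13)=4\cdot42,\\
4\langle w_f,w_f^{(56)}\rangle&=24(-28-28)+14(26-16-16+26)=-4\cdot266.\end{aligned}$$
Odd permutations swap the two classes of 5-cycles, which accounts for the signs in item 5.

**Uses of (R3).** Keep $t=12|34$. In the three rows below, $|t'r|=|ts|=3$. The middle column is $\langle\sigma_{t'r},\sigma_{ts}\rangle$, expanded as $2\langle\Sigma_{t'r},\sigma_{ts}\rangle-6\langle u_{t'r},\Sigma_{ts}\rangle+9\langle u_{t'r},u_{ts}\rangle$.
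$$\begin{array}{ccc|l|c}t'&r&s&&\langle\sigma_{tr},\sigma_{t's}\rangle\\\hline
12|56&13|56&15|34&2(-16+18+18)-6(16+12+12)+9\cdot42&218\\
12|56&13|56&15|36&2(-12-16-38)-6(16+12+26)+9\cdot64&168\\
13|24&15|24&16|34&2(-12+18-38)-6(12+12+26)+9\cdot52&160\end{array}$$

- The first row is $\langle y,y\rangle$ for $\partial=3$.
- In the second, $\eta=-1$ and $\langle y,\Sigma\rangle=-140$, so $\langle y,w\rangle=168-70=98$.
- In the third, $tr$ and $t's$ are exchanged by $23|56$ and have no common inverting involution. Here $\langle\Sigma,w'\rangle=\langle w,\Sigma'\rangle=-7-7+28-28+28=14$ and $\langle\Sigma,\Sigma'\rangle=2\cdot38+3\cdot48=220$. So $\langle w,w'\rangle=160+14-55=119$.

Finally, if $t$ inverts $f$, then some element of $C_{S_6}(t)$ conjugates $f$ to $f^2$. So $\langle y_t,w_f\rangle=0$. ∎

For a Sylow 3-subgroup $P$ we now have
$$\sum_{t\in I(P)}a_t=\sum_{\langle h\rangle\le P,\ |h|=3}u_h,\tag{2}$$
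since both squared lengths and the inner product of the two sides equal 3240.

### Splitting the Gram matrix

For $\xi\in\mathbb R^T$ put $a(\xi)=\sum\xi(t)a_t$ and $y(\xi)=\sum\xi(t)y_t$.

**The vectors $w_f$.** Let $M$ have an orthonormal basis $e_f$, where $f$ runs over the $G$-class of $(12345)$ up to inversion. Put $e_{f^2}=-e_f$, so that $\Gamma$ acts on $M$, and map $M$ to $V$ by $e_f\mapsto w_f$.

The 36 Sylow 5-subgroups form a $6\times6$ grid whose rows and columns are the subgroups $A_5$. They are the vertices of the Sylvester graph [BCN], which is distance-transitive under $\Gamma$. The values $266,119,-42$ of Lemma 1 occur at distances $1,2,3$.

Thus $M$ has irreducible summands $M_1,M_{10},M_9,M_{16}$, indexed by dimension. On them the distance matrices have eigenvalues
$$(5,20,10),\quad(-1,-4,4),\quad(-3,4,-2),\quad(2,-1,-2).$$
So the Gram matrix of the $w_f$ has eigenvalues $5040,\ 840,\ 1512,\ 2247$.

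Regard $\varepsilon,\eta$ as $\Gamma$-maps $M\to\mathbb R^T$. The row sum for the stabiliser of the point 6 is negated by the transpositions of $S_5$, and every $t\in T$ commutes with one of these. Hence $\varepsilon$ and $\eta$ vanish on $M_1+M_{10}$, which is the span of the row and column sums.

For a Sylow 3-subgroup $P$, put $\chi_P(t)=0,1,-1$ according as $0,1,2$ transpositions of $t$ cross the partition $P$. Then $\chi_P\in E_3$. Let $e_P$ be the sum of $e_f$ over the 36 pentagons in which the two points sharing a part with the fixed point form a side. The ten vectors $e_P$ sum to zero and span $M_9$. Counting with the pentagon rule gives
$$|e_P|^2=|\chi_P|^2=36,\qquad\varepsilon e_P=4\chi_P,\qquad\eta e_P=8\chi_P.$$

The matrices $\varepsilon,\eta$ have disjoint supports, each with 720 entries $\pm1$. Now $720=9\cdot4^2+16\cdot6^2$ and $0=9\cdot4\cdot8+16\cdot6\cdot(-3)$. By Schur's lemma, we may therefore identify $M_9$ with $E_3$ and $M_{16}$ with $E_{-2}$ isometrically, so that
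$$(\varepsilon,\eta)=(4,8)\text{ on }E_3,\qquad(\varepsilon,\eta)=(6,-3)\text{ on }E_{-2}.\tag{3}$$
This defines $w(\xi)\in V$ for $\xi\in E_3+E_{-2}$.

**The vectors $u_h$.** By (2), the sum of the four $u_h$ in $P$ lies in $A$. Let $Y_P$ be their signed sum, with $+$ for 3-cycles and $-$ for the others. Put $Y=\sum_PY_P$ and $Y_P^\circ=Y_P-Y/10$. Lemma 1 gives $\langle Y_P,Y_P\rangle=3240$ and $\langle Y_P,Y_Q\rangle=-136$ for $P\ne Q$.

The rest of the permutation module on the 40 subgroups of order 3 is induced from the $S_6$-module $S^{(5,1)}\oplus S^{(3,3)}$. It is $E_1\oplus E'$, where $E'$ is irreducible of dimension 10 and $E'\not\cong E_1$.

Let $\omega$ be the sum of the $w_f$ over the basis of $M$. For a subgroup $F\cong A_5$, let $\omega_F$ be the part of this sum with $f\in F$.

**Proposition 2.** *We have $\dim W=121$ and $\omega\equiv6\omega_F \pmod U$. Moreover,*
$$w(\xi)=y(\xi)-\tfrac12a(\xi)\quad(\xi\in E_{-2}),\qquad w(\chi_P)=4y(\chi_P)+3a(\chi_P)-15Y_P^\circ,\tag{4}$$
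$$3w_f\equiv\sum_{s\in T}(\varepsilon+\eta)(s,f)\,y_s\pmod{U+\mathbb R\omega}.\tag{5}$$

*Proof.* We treat the isotypic components separately, using Lemma 1, (2), (3) and the eigenvalue table of §2.

*Types $E_{-2}$ and $E_3$.* The Gram matrix of $a(\xi),y(\xi),w(\xi)$ for a unit vector $\xi\in E_{-2}$ is the first matrix below. That of $a(\chi_P),y(\chi_P),w(\chi_P),Y_P^\circ$ is 36 times the second.
$$\begin{pmatrix}252&84&-42\\84&2268+\zeta&2226\\-42&2226&2247\end{pmatrix},\qquad
\begin{pmatrix}222&-36&252&18\\-36&1368-4\zeta&504&324\\252&504&1512&84\\18&324&84&422/5\end{pmatrix}.$$
The differences between the two sides of the equations in (4) have squared lengths $\zeta$ and $-36\cdot64\,\zeta$. Positivity forces $\zeta=0$ and proves (4). The leading minors of sizes 2 and 3 respectively are nonzero, so the multiplicities are 2 and 3.

*Types $E_4$ and $E_{-1}$.* For a unit vector $\xi$, the Gram matrices of $a(\xi),y(\xi)$ are
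$$\begin{pmatrix}624&-912\\-912&7536\end{pmatrix},\qquad\begin{pmatrix}294&-252\\-252&4536\end{pmatrix}.$$
Both multiplicities are 2.

*Type $E_1$.* Let $\xi$ be the indicator function of "$t$ fixes 6" minus that of "$t$ fixes 5". The corresponding vector among the $u_h$ is $u_*=\sum_{i<j\le4}(u_{ij5}-u_{ij6})$. The Gram matrix of $a(\xi),y(\xi),u_*$ is
$$24\begin{pmatrix}222&216&-30\\216&5568&-120\\-30&-120&390\end{pmatrix},$$
which is nonsingular. The multiplicity is 3.

*Type $E'$.* Let $F$ be the transitive $A_5$ containing $(12345)$. It has two orbits of ten triples. Let $n=\sum\pm u_{ijk}$, with $+$ on the orbit of $456$. Each point lies in five triples of each orbit, so $n$ has type $E'$. We have
$$|n|^2=20(810-3\cdot42+3\cdot52),\quad|\omega_F-\tfrac\omega6|^2=5\cdot840,\quad\langle\omega_F-\tfrac\omega6,n\rangle=60(49+91).$$
Hence $\omega_F-\omega/6=n/2\ne0$. So $M_{10}\cong E'$ and the multiplicity is 1. Applying $\Gamma$ gives $\omega\equiv6\omega_F\pmod U$ for every $F$.

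Finally, $Y$ and $\omega$ are nonzero and afford two different nontrivial linear characters. Therefore
$$\dim W=2\cdot16+3\cdot9+2\cdot1+2\cdot9+3\cdot10+10+1+1=121.$$
Formula (5) is linear in $e_f$, and it holds on each summand of $M$ by (3) and the relations just proved. ∎

## 4. The axes preserve W

**Proposition 3.** *For every $t\in T$, $a_tW\subseteq W$.*

For $x\in W$ put $[t,x]=a_tx+W\in V/W$. Put $x_g=-3u_g,\ y_{g^2},\ w_g$ for $|g|=3,4,5$, and $x_g=0$ if $g^2=1$. Then $64a_ra_s\equiv x_{rs}\pmod A$.

We have $[t,A]=0$. Also $[t,x^t]=[t,x]$, because $x-x^t$ is a $\frac1{32}$-eigenvector of $a_t$. If $t$ inverts $g$, then $[t,x_g]=0$, since the product lies in a Norton–Sakuma algebra. Finally $[t,y_t]=0$, since $y_t$ lies in a subalgebra generated by 0-eigenvectors of $a_t$.

Let $I$ be either a single involution commuting with $t$, or a set $I(P)$ containing $t$. Then $a_t\sum_{b\in I}a_b\in\mathbb Ra_t$. This follows from the formulas for $\sigma$, together with (2) when $|P|=9$. Seress's lemma now gives our basic relation:
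$$\sum_{b\in I}[t,x_{bc}]=\sum_{b\in I}[b,x_{tc}]\qquad(c\in T).\tag{S}$$
Throughout the proof, $t=12|34$ and
$$I_5=I(\langle(13425)\rangle)=\{t,\ 24|35,\ 14|25,\ 15|23,\ 13|45\}.$$
All definitions and identities are extended to other labels by $S_6$.

### Step 1. The brackets $[t,u_h]$ come from a function on the vertices of the 8-cage

Put
$$\alpha(12,34)=[t,x_{123}],\qquad\delta(34|56)=[t,x_{356}],\qquad\beta_6(14|23)=[t,x_{135}].$$
The subscript 6 records the unused point.

Apply (S) with $I=\{12|56\}$. For $c=12|35$ it gives $[t,x_{356}]=[12|56,x_{345}]$, so $\delta$ is a well-defined function on $T$. For $c=15|34$ it gives
$$[t,y_{15|26}]=\alpha(12,56).\tag{6}$$

Next take $I=\{b\}$ with $b=13|24$. The choices $c=15|34$ and $c=15|23$ give
$$[t,w_{53241}]=[b,x_{125}],\qquad[t,w_{53421}]=[b,w_{52431}].$$
Since $w_{53421}^t=-w_{53241}$, the left side of the second equation is $-[b,x_{125}]$. Its right side is the image of its left side under $(23)$, so equals $-[t,x_{135}]$. Thus $[t,x_{135}]$ is fixed by $\langle t,(23)\rangle$. This shows that $\beta_6(14|23)$ is well defined, and that
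$$[t,w_{12345}]=-\beta_6(13|24).\tag{7}$$

Now apply (S) with $I=I_5$ and $c=23|45$, so that $tc=(13542)$. Evaluating the terms by (7) gives
$$\alpha(12,34)+\beta_6(13|24)+\beta_6(14|23)=\beta_6(12|35)+\beta_6(12|45)-\beta_6(15|34)-\beta_6(25|34).\tag{8}$$
Adding the image of (8) under $(13)(24)$ gives
$$\alpha(12,34)+\alpha(34,12)=-2\beta_6(13|24)-2\beta_6(14|23).$$
The left side is fixed by $(56)$. So $\beta_5-\beta_6$ sums to zero on any two of the three involutions with support $1234$. Hence $\beta_5=\beta_6$ on them, and we obtain a function $\beta:T\to V/W$.

Define the dual function by $\beta^*(s^\iota)=\beta(s)^\iota$, where $\iota$ is any duality. Note that $[t,x_{135}]=\beta(tb)$, where $b$ is the unique involution that commutes with $t$ and inverts $(135)$. Dually, $[t,x_h]=\beta^*(34|56)$ for $h=(123)(456)^{\pm1}$. So (2) gives
$$\alpha(12,34)+\delta(34|56)+2\beta^*(34|56)=0.$$
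In particular, $\alpha(12,34)$ depends only on $34|56$, and we rename it $\alpha(34|56)$. Then
$$\alpha+\delta+2\beta^*=0.\tag{9}$$

For a function $F$ on $T$ put
$$DF(t)=F(13|24)+F(14|23),\qquad SF(t)=F(12|56)+F(34|56).$$
These operators sum over the other two edges at the duad and at the syntheme respectively. Adding (8) to its image under $(56)$ gives
$$2\alpha(t_1)+2D\beta(t_3)=DS\beta(t_1)-DS\beta(t_2)\tag{10}$$
for the three edges $t_1,t_2,t_3$ at a syntheme, in any order.

Exchanging $t_1,t_2$ and adding gives $S\alpha=-2D\beta$. Exchanging $t_2,t_3$ and subtracting shows that, for $\gamma=(S-2)\beta$, the function $D\gamma$ has a constant value $q(e)$ on the edges at each syntheme $e$.

Let $p(d)$ be the sum of $\gamma$ over the edges at the duad $d$. Then $\gamma=p(d)-q(e)$ on the edge $de$. Since $\gamma$ sums to zero at each syntheme, summing at $e$ and at $d$ gives $Np=3q$ and $Nq=2p$. But 6 is not an eigenvalue of $N^2$, so $p=q=\gamma=0$.

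Thus $S\beta=2\beta$, and dually $D\beta^*=2\beta^*$. In other words, there is a function $B$ on the vertices such that $\beta=B(e)$ and $\beta^*=B(d)$ on each edge $de$.

### Step 2. $B$ is constant

Apply (S) with $I=I(125|346)$ and $c=12|35$, so that $x_{tc}=x_{345}$. Put
$$\nu=y_{13|25}+y_{15|23}+w_{31256}+w_{32156}.$$
The terms $b=t$ vanish, and the others contribute as follows.
$$\begin{array}{l|c|c}b&\text{left side}&\text{right side}\\\hline
12|36,\ 12|46&\delta(34|56)&D\delta(34|56)\\
15|34,\ 25|34&-D\beta(t)&D\alpha(12|56)\\
15|36,\ 25|36,\ 15|46,\ 25|46&[t,\nu]&DS\beta(t)=2D\beta(t)\end{array}$$
Hence
$$[t,\nu]=(D\delta-\delta)(34|56)+D\alpha(12|56)+3D\beta(t).\tag{11}$$

Sum (11) over the group $C=C_{S_6}(t)$ of order 16. Using (9), $S\alpha=-2D\beta$ and $D\beta^*=2\beta^*$, we obtain
$$\sum_{\partial(t,s)=4}[t,y_s]+\sum_{\eta(t,f)=1}[t,w_f]=16D\beta(t)-8S\beta^*(t).\tag{12}$$
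Each sum has 16 terms, with $f$ taken up to inversion.

The left side is defined $\Gamma$-equivariantly, so it also equals $16S\beta^*(t)-8D\beta(t)$. Hence $D\beta=S\beta^*$. On the edge $de$ this says $NB(d)-B(e)=NB(e)-B(d)$. So $(N+1)B$ is constant. Since $N+1$ is invertible, $B$ has a constant value $\beta_0$.

The vector $\beta_0$ is fixed by $\Gamma$. By (9) and (10), $\alpha=-2\beta_0$ and $\delta=0$.

### Step 3. $\beta_0=0$

Suppose not. By averaging, choose a $\Gamma$-invariant functional $\phi$ on $V/W$ with $\phi(\beta_0)=1$. By (6) and (7), there are scalars $\kappa,\lambda,\mu$ with
$$\phi[t,y_s]=0,0,-2,\kappa,\lambda\quad\text{for }\partial(t,s)=0,\dots,4,\qquad\phi[t,w_f]=-\varepsilon+\mu\eta.$$
Also $\phi[t,-3Y_P]=(-2+0-1-1)\chi_P(t)$. Equation (12) gives $\lambda+\mu=1$.

Apply $\phi[t,\cdot]$ to the two relations (4), choosing $\xi(t)\ne0$ and $\chi_P(t)\ne0$. The eigenvalue table and (3) give
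$$-6-3\mu=-4-2\kappa+\lambda,\qquad-4+8\mu=4(-4-2\kappa-4\lambda)-20.$$
With $\mu=1-\lambda$, these say $\kappa+\lambda=\frac52$ and $\kappa+\lambda=-5$. This is a contradiction.

We conclude that $[t,U]=0$, that $[t,y_s]=0$ for $\partial(t,s)\le2$, and that $[t,w_f]=0$ for $\eta(t,f)=0$. Taking $F\ni t$ in Proposition 2 also gives $[t,\omega]=0$.

### Step 4. The remaining brackets vanish

The elementary abelian group $C/\langle t\rangle$ acts on $[t,W]$. Let $\psi$ be a functional on $[t,W]$ on which its generators $(12),\ (13)(24),\ (56)$ act by signs $i,j,k$. It suffices to show that every such $\psi$ is zero.

By Step 3, $\psi$ is determined by four numbers, which we now call
$$\kappa=\psi[t,y_{15|34}],\quad\kappa^*=\psi[t,y_{15|36}],\quad\lambda=\psi[t,y_{13|25}],\quad\mu=\psi[t,w_{13465}].$$
Since $(12)t$ fixes $15|34$, we have $i\kappa=\kappa$.

Use (11), and use (S) with $I=I_5$ and $c=16|34,\ 16|45$. In both cases $|tc|=3$, so the right side of (S) vanishes. We get
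$$(1+i)(\lambda+jk\mu)=0,\qquad\kappa+ijk\lambda-\mu=0,\qquad ij\lambda-ij\mu+i\kappa^*=0.$$
If $i=1$, the first equation gives $\mu=-jk\lambda$. If $i=-1$, then $\kappa=0$ and the second gives the same. Thus
$$\mu=-jk\lambda,\qquad\kappa=-(1+i)jk\lambda,\qquad\kappa^*=-(j+k)\lambda.\tag{13}$$

Finally we use (5) for $f_1=(13465)$ and $f_2=(13425)$. The tables list one $s$ from each pair $\{s,s^t\}$ with $\partial(t,s)\ge3$. They give $\psi[t,y_s]$, and the sum of $\varepsilon+\eta$ over the pair for each pentagon.
$$\begin{array}{c|cccccccc}s&15|34&16|34&12|35&12|36&15|36&25|36&16|35&26|35\\
\psi&\kappa&k\kappa&j\kappa&jk\kappa&\kappa^*&i\kappa^*&k\kappa^*&ik\kappa^*\\\hline
f_1&0&1&0&-2&1&0&0&-2\\f_2&2&2&-2&-2&2&-2&2&-2\end{array}$$
$$\begin{array}{c|cccccccc}s&13|25&23|15&13|45&23|45&13|26&23|16&13|46&23|46\\
\psi&\lambda&i\lambda&j\lambda&ij\lambda&k\lambda&ik\lambda&jk\lambda&ijk\lambda\\\hline
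f_1&0&0&-1&-2&-2&-2&2&0\\f_2&2&0&0&-2&-2&-2&2&2\end{array}$$
By (5), the weighted sum is $3\mu$ for $f_1$. It is $0$ for $f_2$, which is inverted by $t$. Substituting (13) in the equation for $f_1$ gives
$$(2+4i-3j-3ij-3k-2ik+5jk+2ijk)\,\lambda=0.$$
The coefficient vanishes only for $(i,j,k)=(1,-1,1)$ and $(-1,1,1)$. In these two cases the equation for $f_2$ reads $\pm12\lambda=0$. So $\lambda=0$, and $\psi=0$ by (13). This proves Proposition 3. ∎

## 5. W is a subalgebra

Let $t\in T$ invert an element $g$ of order greater than 2, and let $x\in W$ be fixed by $t$. We claim that $x_gx\in W$.

By the fusion law, the fixed algebra of $t$ has an involutory automorphism $\vartheta$ that negates the $\frac14$-eigenspace of $a_t$ and fixes the 0- and 1-eigenspaces. It is a polynomial in $\operatorname{ad}a_t$, so it preserves the $t$-fixed part of $W$.

Write $g=ts$ and put $v=a_s+a_{s^t}$. By Proposition 3, $v^\vartheta x=(v\,x^\vartheta)^\vartheta\in W$. Since $v^\vartheta\equiv-8a_tv\equiv-\frac14x_g\pmod A$, the claim follows.

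Now suppose that $m=x_gx_h+W$ is nonzero. If $t\in T$ inverts $g$, the claim applied to $x_h+x_h^t$ gives $m^t=-m$. The same holds if $t$ inverts $h$. An involution inverting both would fix $m$, so there is none.

Let $H$ be generated by the involutions that invert $g$ or $h$. It acts on $\mathbb Rm$ by a nontrivial character whose kernel contains $g$ and $h$. In particular, $H$ is neither $A_5$ nor $A_6$. The maximal subgroups of $A_6$ are $A_5$, $S_4$ and $3^2{:}4$, so three cases remain.

- If $g$ or $h$ has order 5, then $H=D_{10}$.
- If $g$ or $h$ has order 3, then $H=3^2{:}2$.
- If both have order 4, then $H=D_8$, since the sign character of $S_4$ is nontrivial on 4-cycles.

In each case some involution inverts both $g$ and $h$, a contradiction. Hence $W$ is a subalgebra, and $V=W$.

## 6. Proof of the theorem

**Existence.** We use the same example as [FM], and the following published facts [N1, N2, FIM]. The Monster contains a subgroup $A_{12}$ in which cycle type $2^6$ lies in class $2A$, type $2^4$ in $2B$, and types $3^2,3^4$ in $3A$. In the Griess algebra, the type of a pair of axes is the class of the product of their involutions, and a 3-axis depends only on its cyclic group.

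Embed $A_6$ diagonally in $A_{12}$ by $g\mapsto\hat g$, and let $z$ be the involution exchanging the two copies of each point. The elements $z\hat t$ have type $2^6$ and generate $2\times A_6$. Their axes generate a subalgebra $V_0$ on which $z$ acts trivially. By the facts above, $V_0$ is a Majorana representation of $A_6$ of shape $(2B,3A,5A)$.

By an observation of Norton [IPSS, p. 2462], a dormant axis in the Griess algebra depends only on its cyclic group of order 4. Here that group is $\langle z\hat g\rangle$ for both subgroups $S_4$ containing $g$. So $V_0$ satisfies (M8D).

**Uniqueness.** Let $V_1$ be any admissible algebra, and let $V$ be the symmetric cover of $V_0$ and $V_1$. By §5 and Proposition 2, $V=W$ has dimension 121.

Let $\pi:V\to V_i$ be either projection. The inner products with axes in Lemma 1 hold in every admissible algebra. So $\langle a_t,x\rangle=\langle\pi a_t,\pi x\rangle$ for all $x\in V$. It follows that
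$$\langle a_ra_s,x\rangle=\langle a_r,a_sx\rangle=\langle\pi a_r,\pi(a_sx)\rangle=\langle\pi(a_ra_s),\pi x\rangle.$$
The products $a_ra_s$ span $V$, so the surjective homomorphism $\pi$ is an isometry. Therefore $V_1\cong V\cong V_0$, with axes corresponding to axes. This algebra is 2-closed of dimension 121. ∎

## References

- [BCN] A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
- [FIM] C. Franchi, A. A. Ivanov, M. Mainardis, Saturated Majorana representations of $A_{12}$, *Trans. Amer. Math. Soc.* 375 (2022); arXiv:2004.03890.
- [FM] C. Franchi, M. Mainardis, $(2B,3A,5A)$-subalgebras of the Griess algebra with alternating Miyamoto group, arXiv:2504.17446.
- [GMMS] I. Gorshkov, J. McInroy, T. Mudziiri Shumba, S. Shpectorov, Automorphism groups of axial algebras, *J. Algebra* 661 (2025), 657–712.
- [I] A. A. Ivanov, On Majorana representations of $A_6$ and $A_7$, *Comm. Math. Phys.* 307 (2011).
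- [IPSS] A. A. Ivanov, D. V. Pasechnik, Á. Seress, S. Shpectorov, Majorana representations of the symmetric group of degree 4, *J. Algebra* 324 (2010), 2432–2463.
- [MS] J. McInroy, S. Shpectorov, An expansion algorithm for constructing axial algebras, arXiv:1804.00587.
- [N1] S. P. Norton, The Monster algebra: some new formulae, *Contemp. Math.* 193 (1996).
- [N2] S. P. Norton, Anatomy of the Monster I, in *The Atlas of Finite Groups: Ten Years On*, Cambridge Univ. Press, 1998.
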